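\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{braket}
\usepackage{dsfont}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\imm}{imm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Interferometrically and classically estimating any single immanant of a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a passive multiphoton interferometer whose counts give an unbiased estimate of one chosen immanant, including its phase, of any $n\times n$ submatrix of an unknown unitary matrix.
Neither other immanants nor permuted matrices contribute.
The input is a randomly placed product of time-bin singlets, one for each column of the Young diagram, so photon pairs suffice for all two-row immanants and the pulses may overlap.
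With $O(\sqrt n)$ passes through the unknown device, $O(\epsilon^{-2})$ shots yield the normalized immanant to within $\epsilon$.
We prove that the size of the entangled groups is minimal for this readout, and that the number of passes is optimal up to a constant for static passive networks using as many single photons.
We also give a polynomial-time classical algorithm that attains the same precision when the matrix is known, thereby extending Gurvits's algorithm from the permanent to every immanant.
The two-, three- and four-photon cases are worked out.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Permanents and determinants are the scattering amplitudes of bosons and fermions.
The other immanants~\cite{L50} enter the interference of partially distinguishable particles, but a coincidence rate typically mixes many of them~\cite{TGdG13,TTS15,SNSG22}.
Khalique, de~Guise and Sanders showed that a time-bin-entangled input removes all but one \emph{type} of immanant~\cite{KGS20}.
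Their rate still combines the immanants of many row-permuted matrices.
They left open how to isolate one immanant, how to prepare their states for more than two photons, and how the scheme compares with classical computation.
Here we isolate one immanant, do so with simpler states, and find the matching classical algorithm.

Let $\lambda=\{\lambda_1,\ldots,\lambda_\ell\}$ be a partition of $n$ whose Young diagram has $\ell$ rows.
The corresponding irreducible representation (irrep) of $S_n$ has character $\chi^\lambda$ and dimension $d_\lambda$.
For $A\in M_n(\mathbb C)$,
\begin{equation}
\imm^\lambda(A):=\sum_{\sigma\in S_n}\chi^\lambda(\sigma)\,w_A(\sigma),
\label{eq:imm}
\end{equation}
where $w_A(\sigma):=\prod_{i}A_{\sigma(i),i}$.
Characters of $S_n$ are real and obey $\chi^\lambda(\sigma^{-1})=\chi^\lambda(\sigma)$, so transposing $A$ has no effect.
We work with the normalized immanant
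\begin{equation}
I_\lambda(A):=\imm^\lambda(A)/d_\lambda ,
\end{equation}
which is $1$ at the identity matrix.
It is the permanent for $\lambda=\{n\}$ and the determinant for $\lambda=\{1^n\}$.

For a submatrix $U_n$ of an $m$-channel unitary $U_m$, the scheme of Ref.~\cite{KGS20} samples
\begin{equation}
F_\lambda=\sum_{\sigma,\sigma'}a_{\sigma\sigma'}
\imm^\lambda((U_n)_\sigma)\,\imm^\lambda((U_n)_{\sigma'})^*,
\label{eq:F}
\end{equation}
with $(U_n)_\sigma$ a row permutation of $U_n$.
Single immanants have appeared in other settings.
Tichy and M{\o}lmer identified $I_\lambda$ as the overlap of two states of ``immanons'' and showed that the bunching of these particles is governed by the immanant of a positive semidefinite matrix~\cite{TM17}.
Geller and Knill expressed generalized bunching probabilities of randomly permuted bosons as mixtures of normalized immanants, again of positive semidefinite matrices~\cite{GK25}.
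Hybrid boson--fermion networks have been proposed whose probabilities involve sums like~(\ref{eq:imm}), with weights that are generally not irreducible characters~\cite{BASS26}.
We know of no earlier interferometer that returns the complex immanant of an arbitrary unknown scattering submatrix.

Exact evaluation of immanants is \#P-hard for families of diagrams in which $n-\ell$ grows polynomially~\cite{C21}.
An experiment has only additive precision, however, so it competes with additive approximations.
For the permanent, Gurvits's algorithm achieves error $\epsilon\|A\|^n$ in time $O(n^2/\epsilon^2)$, with $\|\cdot\|$ the operator norm~\cite{G05,AH14}.
Related estimators treat amplitudes for product inputs~\cite{LO25}, paired fermions~\cite{OORZ26} and entangled photons~\cite{SE26}.
Normalized characters, which are the values of $I_\lambda$ on permutation matrices, can also be estimated classically~\cite{J08}.
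To our knowledge, no such algorithm has been given for general immanants.

Our goal is to estimate $I_\lambda$ itself.
We establish the following for every $n$ and $\lambda$.

(i) A passive network, built around $U_m$ without knowledge of its entries, estimates $I_\lambda(U_n)$ to within $\epsilon$ from $O(\epsilon^{-2})$ shots of $n$ photons.
Each photon passes through $U_m$ fewer than $\pi\sqrt n$ times, and the photons are entangled in groups of at most $\ell$.

(ii) Neither resource can be reduced, in the senses made precise in \S\ref{subsec:optimal}.

(iii) A classical randomized algorithm estimates $I_\lambda(A)$ to within $\epsilon\|A\|^n$, for every complex $A$, using $O((n^2+n\ell^2)/\epsilon^2)$ arithmetic operations.

In \S\ref{sec:scheme} we describe the experiment and derive (i) and (ii).
In \S\ref{sec:n234} we specialize to $n\in\{2,3,4\}$.
Result (iii) is derived in \S\ref{sec:classical}, and \S\ref{sec:conclusions} contains our conclusions.

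\section{The Scheme}
\label{sec:scheme}

We consider a passive, lossless, frequency-independent interferometer in which a photon goes from port $j$ to port $i$ with amplitude $(U_m)_{ij}$.
Input and output ports are numbered so that $U_n$ is the upper-left block of $U_m$.
Every matrix with $\|A\|\le1$ is such a block for $m=2n$.
Detectors count photons and integrate over time.

A better input state cannot by itself isolate an immanant in the arrangement of Ref.~\cite{KGS20}, where $n$-fold coincidences are recorded directly behind $U_m$.
Indeed, let $U_m$ merely permute the first $n$ ports by $\sigma$.
For any input, the coincidence probability is independent of $\sigma$.
If it were a nonzero multiple of $|\imm^\lambda(U_n)|^2$, then $\chi^\lambda(\sigma)^2=d_\lambda^2$ for all $\sigma$.
The relation $\sum_\sigma\chi^\lambda(\sigma)^2=n!$ would force $d_\lambda=1$, leaving only the permanent and the determinant.
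We therefore change the measurement as well.

The procedure is specified in \S\ref{subsec:task} and analyzed in \S\ref{subsec:estimate} and \S\ref{subsec:optimal}.
A variant for the squared modulus follows in \S\ref{subsec:square}, and \S\ref{subsec:exp} concerns implementation.

\subsection{Algorithm and the computational task}
\label{subsec:task}

A client supplies $\lambda$, an error bound $\epsilon$, a failure probability $\delta$, and the use of devices that implement $U_m$.
The server must return a complex number that lies within $\epsilon$ of $I_\lambda(U_n)$ with probability at least $1-\delta$.

Let $\mathcal H$ be the space of single-photon spectral amplitudes, and let $a_i^\dagger(f)$ create a pulse $f\in\mathcal H$ in port $i$.
States with one photon in each of the first $n$ ports are identified with vectors of $\mathcal H^{\otimes n}$ through
\begin{equation}
\ket{f_1,\ldots,f_n}:=a_1^\dagger(f_1)\cdots a_n^\dagger(f_n)\ket0 .
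\end{equation}
The unitary representation $P(\sigma)$ moves the pulse in port $i$ to port $\sigma(i)$.

We first describe the input.
For a normalized spectral profile $\phi$ and any distinct delays $\tau_1,\ldots,\tau_\ell$, set
\begin{equation}
\phi_s(\omega):=\phi(\omega)\,\ee^{-\ii\omega\tau_s}.
\label{eq:pulses}
\end{equation}
These pulses are linearly independent, because a nontrivial sum of distinct exponentials has only isolated zeros.
The $h$-photon singlet on ports $j_1,\ldots,j_h$ is created, up to normalization, by
\begin{equation}
\sum_{p\in S_h}\sgn(p)\,
a^\dagger_{j_1}(\phi_{p(1)})\cdots a^\dagger_{j_h}(\phi_{p(h)}).
\label{eq:singlet}
\end{equation}
It always uses the \emph{first} $h$ pulses.
For $h=1$ it is a single photon in the pulse $\phi_1$.

A tableau $T$ is any of the $n!$ fillings of the diagram $\lambda$ with the port labels $1,\ldots,n$.
Let $h_c$ be the height of column $c$.
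In each shot the server draws $T$ uniformly at random and, for every $c$, sends an $h_c$-photon singlet into the ports listed in that column.
We call this normalized product state $\ket{\Psi_T}$.

Next we describe the network.
Choose a number of passes $k\ge1$, and put $K:=k+2$ and $\zeta:=\ee^{2\pi\ii/K}$.
There are $K$ arms, labeled $0,\ldots,K-1$, each with $m$ channels.
The photons enter arm $0$ and go through three stages.

First, a splitter that acts identically on all channels distributes each photon over the arms with amplitudes
\begin{equation}
\alpha_j=\sqrt{\frac2K}\,\sin\frac{\pi(j+1)}K ,\qquad \sum_{j=0}^{K-1}\alpha_j^2=1 .
\label{eq:alpha}
\end{equation}
The last arm stays empty.
Second, arm $j\le k$ passes $j$ times through $U_m$.
Third, the arms are recombined, channel by channel, by the Fourier matrix with entries $\zeta^{qj}/\sqrt K$.
Each photon thus performs multipass phase estimation~\cite{HBB07} with the well-known sine profile~\cite{LP96,BDM99}.

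The server records the total number $N_q$ of photons in each output arm $q$ and computes
\begin{equation}
Z:=v^{-n}\,\zeta^{-\sum_q qN_q},\qquad v:=\cos\frac{\pi}{k+2}.
\label{eq:Z}
\end{equation}
The output of the algorithm is the average of $Z$ over $L$ shots.
No shot is discarded.

\subsection{Estimate of the immanant}
\label{subsec:estimate}

Our central claim is that
\begin{equation}
\E[Z]=I_\lambda(U_n)
\label{eq:main}
\end{equation}
holds exactly for every $\lambda$, every unitary $U_m$, every $k\ge1$ and all distinct delays.
We derive it by treating the input, the counting and the network in turn.

Let $e_1,\ldots,e_\ell$ be the Gram--Schmidt orthonormalization of $\phi_1,\ldots,\phi_\ell$.
For each $h$, the first $h$ vectors of the two lists span the same space.
Replacing $\phi_s$ by $e_s$ in the antisymmetric expression~(\ref{eq:singlet}) therefore only rescales it, and the overlap between pulses drops out.

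Write $r_T(i)$ for the row of $T$ containing $i$, and $C_T$ for the group of permutations that preserve each column of $T$.
For a row assignment $r$, put $\ket r:=\ket{e_{r(1)},\ldots,e_{r(n)}}$.
Then $\ket{\Psi_T}=\ket{\kappa_T}/\sqrt{|C_T|}$, where
\begin{equation}
\ket{\kappa_T}:=\sum_{\gamma\in C_T}\sgn(\gamma)\ket{r_T\circ\gamma}.
\label{eq:kappa}
\end{equation}
The vectors $\ket{r_T}$ and $\ket{\kappa_T}$ are the tabloids and polytabloids of representation theory.
They satisfy $P(\sigma)\ket{r_T}=\ket{r_{\sigma T}}$ and $P(\sigma)\ket{\kappa_T}=\ket{\kappa_{\sigma T}}$.
The polytabloids span the Specht module $S^\lambda$, which is irreducible with character $\chi^\lambda$~\cite{S01}.

Let $u_T$ stand for either $\kappa_T$ or $r_T$, and consider $O:=\E_T\ket{\kappa_T}\bra{u_T}$.
This operator commutes with every $P(\sigma)$ and has range in $S^\lambda$.
By Schur's lemma its restriction to $S^\lambda$ is a scalar, which must be $\Tr O/d_\lambda$.
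The trace of $P(\sigma)O$ can be evaluated on $S^\lambda$, as that space contains its range, and so equals $\chi^\lambda(\sigma)\Tr O/d_\lambda$.
Using $\braket{\kappa_T|\kappa_T}=|C_T|$ and $\braket{r_T|\kappa_T}=1$, we obtain
\begin{align}
\E_T\bra{\Psi_T}P(\sigma)\ket{\Psi_T}&=\chi^\lambda(\sigma)/d_\lambda,
\label{eq:twirl}\\
\E_T\bra{r_T}P(\sigma)\ket{\kappa_T}&=\chi^\lambda(\sigma)/d_\lambda.
\label{eq:young}
\end{align}
The second identity is the classical expression for a character in terms of Young symmetrizers, and we use it in \S\ref{sec:classical}.

Now we turn to the counts, which we treat through their characteristic function as in Ref.~\cite{SNAC24}.
For a matrix $M$ on the ports, let $\Gamma(M)$ fix the vacuum and replace each $a_j^\dagger(f)$ by $\sum_iM_{ij}a_i^\dagger(f)$.
Then $\Gamma(MM')=\Gamma(M)\Gamma(M')$ and $\Gamma(M)^\dagger=\Gamma(M^\dagger)$.
Let $\Pi_n$ project onto one photon in each of the $n$ input ports, and let $M_n$ be the corresponding block of $M$.
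The terms of $\Gamma(M)\ket{f_1,\ldots,f_n}$ that survive this projection are those in which the ports are permuted, so
\begin{equation}
\Pi_n\Gamma(M)\Pi_n=D(M_n):=\sum_{\sigma}w_{M_n}(\sigma)P(\sigma).
\label{eq:D}
\end{equation}

Let $W$ be the unitary matrix of the whole network, and let $\Theta$ multiply arm $q$ by $\zeta^{-q}$.
The operator $\zeta^{-\sum_q qN_q}$ is $\Gamma(\Theta)$.
Hence, for any input density operator $\rho$ on $\mathcal H^{\otimes n}$,
\begin{equation}
\E[Z]=v^{-n}\Tr\!\left[\rho\,D\big((W^\dagger\Theta W)_n\big)\right].
\label{eq:char}
\end{equation}

It remains to evaluate this matrix.
The block of $W$ leading from arm $0$ to arm $q$ is
\begin{equation}
W_q=\frac1{\sqrt K}\sum_{j=0}^{k}\zeta^{qj}\alpha_jU_m^{\,j}.
\end{equation}
By unitarity of $U_m$, the block of $W^\dagger\Theta W$ on arm $0$ is
\begin{align}
\sum_q\zeta^{-q}W_q^\dagger W_q
&=\sum_{j,j'=0}^k\alpha_j\alpha_{j'}U_m^{\,j-j'}
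\sum_q\frac{\zeta^{q(j-j'-1)}}K\nonumber\\
&=U_m\sum_{j=0}^{k-1}\alpha_j\alpha_{j+1}=v\,U_m .
\label{eq:block}
\end{align}
In the second step, $|j-j'-1|<K$ leaves only $j=j'+1$; this is the purpose of the empty arm.
For the last step, multiply $\alpha_{j-1}+\alpha_{j+1}=2v\alpha_j$ by $\alpha_j$ and sum over $0\le j\le k$, with $\alpha_{-1}=\alpha_{k+1}=0$.

As $D$ is homogeneous of degree $n$, Eq.~(\ref{eq:char}) becomes
\begin{equation}
\E[Z]=\sum_\sigma w_{U_n}(\sigma)\Tr[\rho P(\sigma)].
\label{eq:general}
\end{equation}
Inserting Eq.~(\ref{eq:twirl}) proves Eq.~(\ref{eq:main}).

The statistical error follows from Hoeffding's inequality~\cite{H63}, applied to real and imaginary parts.
The average of $L$ independent copies of a complex variable of modulus at most $R$ misses its mean by more than $\epsilon$ with probability at most
\begin{equation}
4\exp\left(-L\epsilon^2/4R^2\right).
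\label{eq:hoeffding}
\end{equation}
Here $R=v^{-n}$.
The choice $k=\lceil\pi\sqrt n\,\rceil-2$ gives
\begin{equation}
v^n\ge\left(1-\frac{\pi^2}{2K^2}\right)^n\ge1-\frac{n\pi^2}{2K^2}\ge\frac12 .
\end{equation}
The task is therefore accomplished with
\begin{equation}
L=\left\lceil16\,\epsilon^{-2}\ln(4/\delta)\right\rceil
\label{eq:L}
\end{equation}
shots, independently of $n$, $m$ and $\lambda$.

\subsection{Optimality of the resources}
\label{subsec:optimal}

A state has entanglement depth at most $b$ if it is a mixture of pure states, each a product over groups of at most $b$ ports.
Our input has depth at most $\ell$.
We now show that \emph{every state $\rho$ on $\mathcal H^{\otimes n}$ for which $\E[Z]$ is a fixed multiple of $\imm^\lambda(U_n)$, for all $U_m$, has depth at least $\ell$.}

Evaluating Eq.~(\ref{eq:general}) on permutation matrices gives $\Tr[\rho P(\sigma)]=\chi^\lambda(\sigma)/d_\lambda$, with the constant fixed by the identity permutation.
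The projector onto symmetry type $\lambda$,
\begin{equation}
Q:=\frac{d_\lambda}{n!}\sum_\sigma\chi^\lambda(\sigma)P(\sigma),
\label{eq:Q}
\end{equation}
then obeys $\Tr[\rho Q]=1$.
Thus $Q\psi=\psi$ for the pure states $\psi$ in any decomposition of $\rho$.

Suppose that one of them is $\psi=\bigotimes_\beta\psi_\beta$, with each group $\beta$ of size $|\beta|\le b$.
Expand $\psi_\beta$ in an orthonormal basis of $\mathcal H$ and pick a nonzero coefficient, which involves at most $b$ basis vectors.
Let $J_\beta:\mathcal H\to\mathbb C^b$ send these to distinct standard basis vectors and annihilate the others.
Then $J_\beta^{\otimes|\beta|}\psi_\beta\ne0$.
For $J=\sum_\beta t_\beta J_\beta$, each vector $J^{\otimes|\beta|}\psi_\beta$ is consequently a nonzero polynomial in the parameters $t$, and for generic $t$ none of them vanishes.
Hence $J^{\otimes n}\psi\neq0$.
Since $J^{\otimes n}$ commutes with permutations, this is a vector of symmetry type $\lambda$ in $(\mathbb C^b)^{\otimes n}$.
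By Schur--Weyl duality, that space contains only irreps with at most $b$ rows~\cite{FH91}.
Therefore $b\ge\ell$.

This bound concerns a single input ensemble.
One can instead combine separate runs on unentangled inputs with signed weights~\cite{GK25}, but the weights can be very large.
For the determinant, a normalized product state has $\langle Q\rangle\le1/n!$, because its Gram determinant is at most $1$.
The absolute values of the weights must then sum to at least $n!$.

Next consider the number of passes.
Allow any scheme whose shots inject $\nu$ photons into distinct ports, in an arbitrarily entangled temporal state.
The photons traverse a static, frequency-independent passive network containing $k$ successive layers of copies of $U_m$, and are then measured in any way.
We prove in Appendix~\ref{app:passes} that, \emph{if $L$ such shots estimate $I_\lambda(U_n)$ to within $\epsilon\le1/2$ with probability at least $2/3$ for all $U_m$, then}
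\begin{equation}
L\nu k^2\ge\frac{n^2}{72\,\epsilon^2}.
\label{eq:lower}
\end{equation}
Our scheme has $\nu=n$, $k^2<\pi^2n$ and $L=O(\epsilon^{-2})$, so it meets this bound up to a constant for every $\lambda$.

\subsection{Squared immanant from a single pass}
\label{subsec:square}

The bound~(\ref{eq:lower}) arises from the phase of the immanant.
If only the modulus is wanted and the states of Ref.~\cite{KGS20} are available, one pass suffices.
For $n$ orthonormal time bins these states are
\begin{equation}
\ket\Phi=\frac1{\sqrt{n!}}\sum_\sigma\chi^\lambda(\sigma)P(\sigma)\ket{e_1,\ldots,e_n}.
\label{eq:Phi}
\end{equation}
Character orthogonality gives $\bra\Phi P(\sigma)\ket\Phi=\chi^\lambda(\sigma)/d_\lambda$.
By Eq.~(\ref{eq:D}), $\bra\Phi\Gamma(U_m)\ket\Phi=I_\lambda(U_n)$, which is the overlap formula of Ref.~\cite{TM17}.

We combine this formula with the optical swap test~\cite{DPSZ12,GC13}.
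Send one copy of $\ket\Phi$ through $U_m$ and mix it, channel by channel, with a second copy on balanced beam splitters.
Let $N_-$ be the total count at the difference outputs.
Reversing the sign of all difference modes is the same as exchanging the two sets of incoming channels, so
\begin{equation}
\E\big[(-1)^{N_-}\big]=\big|\bra\Phi\Gamma(U_m)\ket\Phi\big|^2=|I_\lambda(U_n)|^2 .
\label{eq:parity}
\end{equation}
This is the form~(\ref{eq:F}) with exactly one surviving coefficient, as sought in Ref.~\cite{KGS20}.
Its value $d_\lambda^{-2}$ is the largest possible for an outcome bounded by $1$, as the case $U_m=\mathds1$ shows.

\subsection{Experimental realization}
\label{subsec:exp}

The splitter and Fourier stage of \S\ref{subsec:task} are fixed multiports that decompose into beam splitters and phase shifters~\cite{CHM16}.
They depend on neither $U_m$ nor $\lambda$.
The arms must have matched lengths, and together they contain $k(k+1)/2=O(n)$ copies of $U_m$.
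Drawing $T$ amounts to rerouting the sources between shots.

For a two-row diagram $\{n-p,p\}$, the sources emit $p$ independent pairs in the state
\begin{equation}
\ket{\text{early},\text{late}}-\ket{\text{late},\text{early}}
\label{eq:pair}
\end{equation}
and $n-2p$ early photons.
Time-bin-entangled pairs have been obtained from quantum dots~\cite{JPK14}, and polarization singlets serve equally well in a polarization-independent network.
Entangled photons have already been used to mimic fermions~\cite{MPM13} and to study mixed exchange symmetry~\cite{KJBB25}.
Taller diagrams need larger singlets, for which an interferometric preparation has been proposed~\cite{PKWL23}.
The sources must be deterministic or heralded.

If the input is at trace distance $\eta$ from the ideal one, the mean of $Z$ shifts by at most $2\eta v^{-n}$.
This is at most $4\eta$ for our choice of $k$.
Loss that is equal on all paths causes no bias when shots with fewer than $n$ counts are rejected, although the accepted fraction then decreases exponentially with $n$.

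\section{Any immanant of $U_n$ for $n=2$, $3$ and $4$}
\label{sec:n234}

Tableaux that group the ports into the same columns give the same state up to a sign, so small systems need few source settings.
These are listed in Table~\ref{tab:settings}.
Few passes are needed as well.
For $k=1$ the network is a balanced beam splitter, one copy of $U_m$ and a symmetric three-port coupler, and $v^n=2^{-n}$.
For $k=2$ we have $v^n=2^{-n/2}$.

\begin{table}
\caption{Inputs for all diagrams with $n\le4$ and more than one row. The server chooses uniformly among the settings. The permanent requires only $n$ identical photons.}
\label{tab:settings}
\begin{ruledtabular}
\begin{tabular}{lclc}
$\lambda$&$d_\lambda$&Sources&Settings\\ \hline
$\{1,1\}$&1&one pair&1\\
$\{2,1\}$&2&one pair, one photon&3\\
$\{1,1,1\}$&1&three-photon singlet&1\\
$\{3,1\}$&3&one pair, two photons&6\\
$\{2,2\}$&2&two pairs&3\\
$\{2,1,1\}$&3&three-photon singlet, one photon&4\\
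$\{1,1,1,1\}$&1&four-photon singlet&1
\end{tabular}
\end{ruledtabular}
\end{table}

For $n=2$, the pair~(\ref{eq:pair}) has $\langle P(12)\rangle=-1$, and Eq.~(\ref{eq:general}) gives $\E[Z]=U_{11}U_{22}-U_{12}U_{21}$.

For $\lambda=\{2,1\}$, place the pair in ports $1$ and $2$ and an early photon in port $3$.
Then
\begin{align}
&\langle P(12)\rangle=-1,\qquad
\langle P(13)\rangle=\langle P(23)\rangle=\tfrac12,\nonumber\\
&\langle P(123)\rangle=\langle P(132)\rangle=-\tfrac12 .
\end{align}
Averaging over the three positions of the lone photon cancels the transpositions and leaves
\begin{align}
\E[Z]={}&U_{11}U_{22}U_{33}\nonumber\\
&-\tfrac12\left(U_{12}U_{23}U_{31}+U_{13}U_{21}U_{32}\right),
\label{eq:21}
\end{align}
which is $\imm^{\{2,1\}}(U_3)/2$.
The corresponding rate in Ref.~\cite{KGS20} involves four immanants with delay-dependent coefficients and requires three entangled photons.

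For $\lambda=\{2,2\}$, the settings are the pairings $12|34$, $13|24$ and $14|23$.
A given transposition or four-cycle has expectation $-1$ in one pairing and $1/2$ in the other two.
In every pairing, double transpositions have expectation $1$ and three-cycles have expectation $-1/2$.
The averages are half the characters $0$, $0$, $2$ and $-1$ of these four classes, so two independent pairs yield $\imm^{\{2,2\}}(U_4)/2$.

\section{Classical estimate of any immanant}
\label{sec:classical}

We now suppose that the entries of $A\in M_n(\mathbb C)$ are known.
Draw a uniformly random tableau $T$ and independent uniform signs $x_1,\ldots,x_n\in\{\pm1\}$, and write $[x]:=x_1\cdots x_n$.
Form the $\ell\times n$ matrix
\begin{equation}
B_{sj}:=\sum_{i:\,r_T(i)=s}x_iA_{ij}.
\label{eq:B}
\end{equation}
For column $c$ of $T$, with entries $j_1,\ldots,j_{h_c}$ from top to bottom, let $B^{(c)}$ be the square matrix with entries $B_{s,j_t}$ for $1\le s,t\le h_c$.
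Our estimator is
\begin{equation}
Y(A):=[x]\prod_{c=1}^{\lambda_1}\det B^{(c)}.
\label{eq:Y}
\end{equation}
For $\lambda=\{n\}$ this is the Glynn estimator used in Gurvits's algorithm~\cite{G05,AH14}, and for $\lambda=\{1^n\}$ it is identically $\det A$.
We claim that, for every $\lambda$,
\begin{equation}
\E[Y(A)]=I_\lambda(A),\qquad |Y(A)|\le\|A\|^n .
\label{eq:classical}
\end{equation}

To find the mean, expand the determinants:
\begin{align}
\prod_c\det B^{(c)}
&=\sum_{\gamma\in C_T}\sgn(\gamma)\prod_jB_{r_T(\gamma(j)),\,j}\nonumber\\
&=\sum_{\gamma\in C_T}\sgn(\gamma)\sum_{f}\prod_jx_{f(j)}A_{f(j),j}.
\end{align}
Here $f$ runs over all maps of $\{1,\ldots,n\}$ to itself with $r_T\circ f=r_T\circ\gamma$.
After multiplication by $[x]$, a term survives the average over signs only if $f$ takes every value an odd number of times, that is, only if $f$ is a permutation $\sigma$.
As $\bra{r_T}P(\sigma)=\bra{r_T\circ\sigma}$, Eq.~(\ref{eq:kappa}) gives
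\begin{equation}
\E_x[Y(A)]=\sum_\sigma w_A(\sigma)\bra{r_T}P(\sigma)\ket{\kappa_T}.
\label{eq:amplitude}
\end{equation}
Averaging over $T$ with Eq.~(\ref{eq:young}) yields $I_\lambda(A)$.

The right side of Eq.~(\ref{eq:amplitude}) is an optical amplitude for an input of squared norm $\prod_ch_c!$.
An error bound proportional to the norm of the input would therefore be exponentially too weak in general.
Instead we use the shape of the diagram.
To the box in row $s$ and column $c$, assign the Euclidean length $b_{sc}$ of row $s$ of $B^{(c)}$.
Hadamard's inequality bounds each determinant by the product of these lengths down a column of the diagram.
Regrouping the boxes by rows,
\begin{equation}
|Y(A)|\le\prod_{c=1}^{\lambda_1}\prod_{s=1}^{h_c}b_{sc}
=\prod_{s=1}^{\ell}\prod_{c=1}^{\lambda_s}b_{sc}.
\end{equation}
Row $s$ of $B$ is the product of $A$ with a row vector having exactly $\lambda_s$ nonzero entries, all $\pm1$.
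Since the columns of $T$ are disjoint,
\begin{equation}
\sum_{c=1}^{\lambda_s}b_{sc}^2\le\sum_{j=1}^n|B_{sj}|^2\le\lambda_s\|A\|^2 .
\end{equation}
The inequality of arithmetic and geometric means now gives $\prod_{c\le\lambda_s}b_{sc}\le\|A\|^{\lambda_s}$.
Multiplying over $s$ completes the proof of Eq.~(\ref{eq:classical}).

Forming $B$ takes $O(n^2)$ operations, and the determinants take $O(\sum_ch_c^3)=O(n\ell^2)$.
No character is ever evaluated.
By the bound~(\ref{eq:hoeffding}), averaging independent samples gives $I_\lambda(A)$ to within $\epsilon\|A\|^n$, with probability at least $1-\delta$, in
\begin{equation}
O\!\left((n^2+n\ell^2)\,\epsilon^{-2}\ln(4/\delta)\right)
\label{eq:time}
\end{equation}
arithmetic operations.
As $\|U_n\|\le1$, this matches the precision of \S\ref{subsec:estimate} sample for sample.

The algorithm also estimates the quadratic form~(\ref{eq:F}).
Let $\wp^\lambda(\bm\tau)$ be the coincidence rate as normalized in Ref.~\cite{KGS20}, and let $G_{ij}=\braket{\phi_i|\phi_j}$ be the Gram matrix of the $n$ pulses used there.
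For independent uniform sign vectors $y$ and $z$, put $X_y:=\diag(y)$ and $X_z:=\diag(z)$.
We show in Appendix~\ref{app:quadratic} that
\begin{equation}
\wp^\lambda(\bm\tau)=\E_{y,z}\Big[[y][z]\,I_\lambda\big(G^\top X_yU_n^\dagger X_zU_n\big)\Big].
\label{eq:rate}
\end{equation}
Replacing $I_\lambda$ by one sample of $Y$ gives an unbiased estimator of modulus at most $\|G\|^n$, at a cost of $O(n^3)$ operations.

For Gaussian pulses of bandwidth $\sigma_0$ whose successive delays differ by at least $\Delta$, we have $|G_{ij}|\le g^{|i-j|}$ with $g=\exp(-\sigma_0^2\Delta^2/2)$.
Bounding the row sums gives $\|G\|\le1+2g/(1-g)$.
Consequently,
\begin{equation}
\sigma_0\Delta\ge\sqrt{2\ln(n+1)}\quad\Longrightarrow\quad\|G\|^n\le\ee^2 .
\label{eq:resolved}
\end{equation}
For time bins resolved to this extent, $O(\epsilon^{-2})$ classical samples give $\wp^\lambda$ to within $\epsilon$.

\section{Conclusions}
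\label{sec:conclusions}

We have shown that every normalized immanant of a scattering submatrix is the mean of a simple function of photon counts.
Randomly placed singlets select the character, and a fixed multipass network makes the signal linear in the immanant.
The number of shots does not grow with the number of photons.
The entanglement depth equals the number of rows of the Young diagram, which is the least possible for this readout, and the number of passes meets the bound~(\ref{eq:lower}) up to a constant.

The same tableaux lead to a classical estimator with Gurvits's guarantee for all immanants.
Estimating $I_\lambda$ of a known matrix by photon counting therefore offers no exponential speed-up, as was expected in Ref.~\cite{KGS20}.
The same holds for the quadratic form of that work under condition~(\ref{eq:resolved}).

All our estimates are additive, so they are informative only when $|I_\lambda|$ is not much smaller than the attainable $\epsilon$.
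They neither conflict with the hardness of exact evaluation nor provide a way to sample the full output distribution.
We have not settled whether the quadratic form can be estimated classically for strongly overlapping pulses, or whether the bound~(\ref{eq:lower}) can be attained with a single pass.

\appendix
\section{Lower bound on the number of passes}
\label{app:passes}

A network with $k$ layers has the form
\begin{equation}
W=V_k\Lambda_kV_{k-1}\cdots V_1\Lambda_1V_0 .
\end{equation}
The unitaries $V_j$ do not depend on $U_m$, and each $\Lambda_j$ is a direct sum of an identity matrix and any number of copies of $U_m$.
The input, network and measurement in a shot may depend on random choices and on earlier outcomes.
We may take the input $\psi$ to be pure, since revealing the component of a mixture can only help the server.

Take $U_m=\ee^{\ii\theta}\mathds1$, for which $I_\lambda(U_n)=\ee^{\ii n\theta}$.
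The matrix $H:=-\ii W^\dagger\,\mathrm dW/\mathrm d\theta$ is a sum of $k$ orthogonal projectors, so $\|H-k/2\|\le k/2$.
The output $\psi_\theta=\Gamma(W)\psi$ obeys $\mathrm d\psi_\theta/\mathrm d\theta=\ii\Gamma(W)\hat H\psi$, where
\begin{equation}
\hat H=\sum_{i,j}H_{ij}E_{ij},\qquad
E_{ij}=\int\mathrm d\omega\,a_i^\dagger(\omega)a_j(\omega).
\end{equation}

We bound the variance of $\hat H$, as Ge \emph{et al.} did for separable inputs~\cite{GJE18}.
Let $\mathcal I$ be the set of $\nu$ occupied ports.
The diagonal terms of $\hat H$ multiply $\psi$ by a number.
The vectors $E_{ij}\psi$ with $j\in\mathcal I$ and $i\ne j$ have distinct occupation patterns, so they are orthogonal to each other and to $\psi$.
Their squared norm is $1$ for $i\notin\mathcal I$, and $1+\bra\psi P(ij)\ket\psi\le2$ for $i\in\mathcal I$.
Hence
\begin{equation}
\operatorname{Var}\hat H\le2\sum_{j\in\mathcal I}\sum_{i\ne j}|H_{ij}|^2
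\le2\nu\left\|H-\tfrac k2\right\|^2\le\frac{\nu k^2}2 .
\end{equation}

The angle $\arccos|\braket{\psi_0|\psi_\theta}|$ is at most the integral of $(\operatorname{Var}\hat H)^{1/2}$ from $0$ to $\theta$~\cite{AA90}.
Thus
\begin{equation}
|\braket{\psi_0|\psi_\theta}|^2\ge1-\mu,\qquad\mu:=\nu k^2\theta^2/2 .
\end{equation}
Suppose $\mu<1$.
For any measurement, the outcome distributions $p_0$ and $p_\theta$ have overlap $\sum\sqrt{p_0p_\theta}\ge\sqrt{1-\mu}$~\cite{FvdG99}.
This holds in each shot conditionally on the past, so the distributions of the complete records have overlap at least $(1-\mu)^{L/2}$.
Their total variation distance is then at most~\cite{FvdG99}
\begin{equation}
\sqrt{1-(1-\mu)^L}\le\sqrt{L\mu}.
\end{equation}
The bound $\sqrt{L\mu}$ is trivially valid for $\mu\ge1$ as well.

Now set $\theta=4\epsilon/n$.
The two values of $I_\lambda$ differ by $2\sin2\epsilon>2\epsilon$, so the discs of radius $\epsilon$ around them are disjoint.
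Success with probability $2/3$ in both cases requires total variation distance at least $1/3$.
Therefore $L\mu=8L\nu k^2\epsilon^2/n^2\ge1/9$, which is Eq.~(\ref{eq:lower}).

\section{Deriving Eq.~(\ref{eq:rate})}
\label{app:quadratic}

The input of Ref.~\cite{KGS20} is the state~(\ref{eq:Phi}) with $e_s$ replaced by $\phi_s$.
It equals $(\sqrt{n!}/d_\lambda)Q\ket{\bm\phi}$, where $\ket{\bm\phi}:=\ket{\phi_1,\ldots,\phi_n}$.
By Eq.~(\ref{eq:D}), the coincidence rate is the squared norm of $D(U_n)$ applied to this vector.
The projector $Q$ commutes with $D(U_n)$, and $D(U_n)^\dagger=D(U_n^\dagger)$, so
\begin{equation}
\wp^\lambda=\frac1{d_\lambda}\sum_\sigma\chi^\lambda(\sigma)
\bra{\bm\phi}P(\sigma)D(U_n^\dagger)D(U_n)\ket{\bm\phi}.
\label{eq:B1}
\end{equation}

For any $M,M'\in M_n(\mathbb C)$, averaging over signs retains only those intermediate indices that form a permutation, as in \S\ref{sec:classical}.
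Thus
\begin{equation}
\E_y\big[[y]\,w_{MX_yM'}(\sigma)\big]
=\sum_{\beta\in S_n}w_M(\sigma\beta^{-1})\,w_{M'}(\beta).
\label{eq:conv}
\end{equation}
In particular,
\begin{equation}
D(U_n^\dagger)D(U_n)=\E_z\big[[z]\,D(U_n^\dagger X_zU_n)\big].
\label{eq:B3}
\end{equation}

Next, $\bra{\bm\phi}P(\sigma)\ket{\bm\phi}=w_G(\sigma)=w_{G^\top}(\sigma^{-1})$.
With $\xi=(\sigma\beta)^{-1}$ we have $\chi^\lambda(\sigma)=\chi^\lambda(\xi\beta)$.
For any $M$, therefore,
\begin{align}
&\sum_\sigma\chi^\lambda(\sigma)\bra{\bm\phi}P(\sigma)D(M)\ket{\bm\phi}\nonumber\\
&\qquad=\sum_{\xi,\beta}\chi^\lambda(\xi\beta)\,w_{G^\top}(\xi)\,w_M(\beta)\nonumber\\
&\qquad=\E_y\big[[y]\imm^\lambda(G^\top X_yM)\big],
\label{eq:B4}
\end{align}
where the last step uses Eq.~(\ref{eq:conv}).
Substituting Eqs.~(\ref{eq:B3}) and~(\ref{eq:B4}), with $M=U_n^\dagger X_zU_n$, into Eq.~(\ref{eq:B1}) gives Eq.~(\ref{eq:rate}).

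\end{document}
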